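\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Th}{\langle\theta\rangle}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Sums of four squareful numbers by classical methods}
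\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula for the number of primitive quadruples of squareful integers of size at most $B$, with sum zero and non-square product. The formula is due to Shute, and its proof was recently completed by Bernert and Diao using Vojta's conjecture. Our proof needs only classical tools, and it lowers the exponent in the error term from $734/735$ to $371/372$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Campana points lie between the integral and the rational points of a variety, and the most basic examples come from linear equations in squareful numbers. (A nonzero integer is \emph{squareful} if it is divisible by the square of each of its prime factors.) Poonen \cite{Poonen} asked how often three coprime squareful integers of size at most $B$ add up to zero. For $k\geq 5$ summands, Van Valckenborgh \cite{VV} proved that the number of primitive solutions is asymptotic to a constant times $B^{k/2-1}$.

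This paper concerns four summands. Let $N(B)$ be the number of primitive vectors $\bz\in\Z^4$ with squareful coordinates such that
\[
z_1+z_2+z_3+z_4=0,\qquad \max_i|z_i|\leq B,\qquad z_1z_2z_3z_4\neq\square .
\]
Call $\by\in\Z^4$ \emph{admissible} if its coordinates are nonzero and square-free and $y_1\cdots y_4\neq\square$. For such $\by$, and for $\bdelta\in\{\pm1\}^4$, put
\begin{align*}
\sigma_p(\by)&=\lim_{n\to\infty}p^{-3n}\,\#\Big\{\bx \bmod p^n:\ p^n\mid \sum_{i=1}^4 y_i^3x_i^2,\ \ p\nmid x_iy_i\text{ for some }i\Big\},\\
\sigma_\infty(\bdelta)&=\int_{\R}\int_{[-1,1]^4}e\Big(\theta\sum_{i=1}^4\delta_iu_i^2\Big)\,\mathrm{d}\mathbf{u}\,\mathrm{d}\theta .
\end{align*}

\begin{theorem}\label{main}
For $B\geq1$ and every $\eps>0$,
\[
N(B)=cB+O(B^{371/372+\eps}),
\]
where
\begin{equation}\label{constant}
c=\frac1{16}\sum_{\by\text{ admissible}}\frac{\sigma_\infty(\sgn\by)}{|y_1\cdots y_4|^{3/2}}\prod_p\sigma_p(\by)>0 .
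\end{equation}
\end{theorem}

With the exponent $734/735$, this is Shute's \cite[Theorem 1.1]{Shute}, the constant being written by means of \cite[Lemma 5.5]{Shute}. As explained in \cite[Section 2]{Shute}, the solutions with square product form a thin set, and linear growth is what the conjecture of Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite{PSTV} predicts.

Bernert and Diao \cite[Appendix A]{BD} have pointed out a gap in Shute's argument. In the proof of the fourth moment estimate behind \cite[Proposition 3.2]{Shute}, the diagonal terms created by Cauchy's inequality are left out. They fill the gap by showing that a nonzero integer has $O(B^\eps)$ representations as a sum of two squareful integers of size at most $B$. Following \cite{Jus}, they deduce this from Vojta's truncated conjecture on $(\mathbb{P}^1)^k$, for which they cite the recent preprint \cite{OpenAI}. They also settle Poonen's question in this way. For four summands, the rest of their proof consists of Sections 4 and 5 of \cite{Shute}, with corrections to the inclusion--exclusion. We know of no other complete proof.

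The proof below uses neither Vojta's conjecture nor any result of \cite{Shute}. Its ingredients are Hua's lemma, divisor bounds, Gauss sums and Poisson summation, and all implied constants are effective.

Let us describe the argument. Its outline is that of \cite{VV} and \cite{Shute}. We write $z_i=x_i^2y_i^3$ with $x_i\in\N$ and $y_i$ square-free, as we may in exactly one way, and distinguish two cases according to the size of $|y_1\cdots y_4|$.

Large values are treated in Section \ref{large}. Here one needs a power saving over Van Valckenborgh's bound $B^{1+\eps}$ for the fourth moment of $\sum e(\alpha x^2y^3)$, where $x\leq X$, $y\asymp Y$ and $X^2Y^3=B$. We obtain it from two estimates with overlapping ranges. For $X<Y^2$, we keep only the information that $y_4^3$ divides the sum of the other three terms. This leaves a third moment modulo $y_4^3$, which we interpolate between a second and an eighth moment. (Heath-Brown \cite{HB26} also passes to a congruence modulo $y^3$ in his work on three summands, and then proceeds differently.) For $X>Y^{3/2}$, we cut each quadric into $O(X^{4/3})$ conics, a device taken from Browning and Heath-Brown \cite{BHB}. The resulting fourth moment bound is much weaker than that of \cite{BD}, but it is enough.

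For small values we count points on one quadric at a time. Given $\ba\in(\Z_{\neq0})^4$, let $A=a_1\cdots a_4$, $F_\ba(\bx)=\sum_i a_ix_i^2$ and
\[
N_\ba(B)=\#\{\bx\in\N^4: F_\ba(\bx)=0,\ \max_i|a_i|x_i^2\leq B\}.
\]
Section \ref{circle} is devoted to the next result, in which $\mathfrak{S}_\ba$ is the singular series \eqref{series}.

\begin{theorem}\label{quadric}
If $A\neq\square$, then for all $B>0$,
\[
N_\ba(B)=\kappa(\ba)B+O(|A|^{1/4+\eps}B^{23/24+\eps}),
\qquad\text{where }\kappa(\ba)=\frac{\sigma_\infty(\sgn\ba)\mathfrak{S}_\ba}{16|A|^{1/2}}.
\]
\end{theorem}

This replaces \cite[Theorem 4.2]{Shute}. Allowing the error to grow with $A$ removes all need to track common factors of the coefficients. The source of cancellation is the same as in Heath-Brown \cite{HB96}, but in place of the delta symbol of \cite{DFI,HB96} we use a Gaussian variant which is proved in a few lines. In Section \ref{conclusion}, a single M\"obius inversion restores primitivity and gives Theorem \ref{main}.

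\subsection*{Notation}
Throughout, $\N=\{1,2,\dots\}$, $e(t)=e^{2\pi it}$, $e_q(t)=e(t/q)$ and $\Th=(1+\theta^2)^{1/2}$. The maximum norm of a vector is $|\bc|$, and $\tau$ is the divisor function. The small number $\eps>0$ may change from line to line, and implied constants depend only on $\eps$ and on any subscripts. We use $\tau(m)\ll m^\eps$ and $\sum_{1\leq n\leq T}\gcd(n,m)\leq T\tau(m)$ without comment. We also need two classical estimates.
\begin{enumerate}
\item[(H)] Hua's lemma \cite[Lemma 2.5]{Vaughan}: $\int_0^1|\sum_{1\leq u\leq U}e(\alpha u^3)|^8\,\mathrm{d}\alpha\ll U^{5+\eps}$.
\item[(D)] The divisor bound for binary forms \cite[Lemma 3.5]{VW}: if $a,b,n$ are nonzero integers, then $au^2+bv^2=n$ has $O(|abnU|^\eps)$ integer solutions with $1\leq u,v\leq U$.
\end{enumerate}

\section{The large coefficients}\label{large}

For $B,D\geq1$, let $M(B,D)$ count the quadruples of squareful integers $z_i=x_i^2y_i^3$ with sum zero, $|\bz|\leq B$ and $|y_1\cdots y_4|>D$.

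\begin{proposition}\label{tail}
We have $M(B,D)\ll B^{1+\eps}(D^{-1/8}+B^{-1/372})$.
\end{proposition}

For $X,Y\geq1$, let $\mathcal{Y}$ be the set of square-free integers in $[Y,2Y)$, and put
\[
S(\alpha)=\sum_{1\leq x\leq X}\sum_{y\in\mathcal{Y}}e(\alpha x^2y^3),\qquad E(X,Y)=\int_0^1|S(\alpha)|^4\,\mathrm{d}\alpha .
\]
Thus $E(X,Y)$ is the number of solutions of
\begin{equation}\label{energy}
x_1^2y_1^3+x_2^2y_2^3=x_3^2y_3^3+x_4^2y_4^3,\qquad 1\leq x_i\leq X,\quad y_i\in\mathcal{Y}.
\end{equation}

\begin{proposition}\label{moment}
We have both
\begin{align}
E(X,Y)&\ll (XY)^\eps\,(X^{13/6}Y^{8/3}+X^3Y),\label{first}\\
E(X,Y)&\ll (XY)^\eps\,(X^{4/3}Y^{4}+X^2Y^{5/2}).\label{second}
\end{align}
\end{proposition}

Let us first see why this implies Proposition \ref{tail}. Suppose that $X^2Y^3=B$. If $Y\geq B^{5/31}$, then $X/Y^2\leq B^{-2/31}$ and we use \eqref{first}. Otherwise $Y/X^{2/3}\leq B^{-1/93}$ and we use \eqref{second}. In both cases
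\[
E(X,Y)\ll B^{1+\eps}(Y^{-1/2}+B^{-1/93}).
\]
Sort the quadruples counted by $M(B,D)$ according to their signs and the powers of two $Y_i$ with $Y_i\leq|y_i|<2Y_i$. There are $O(B^\eps)$ classes, and in each we have $Y_1\cdots Y_4>D/16$ and $x_i\leq X_i=(B/Y_i^3)^{1/2}$. By orthogonality and H\"older's inequality, the size of a class is at most
\[
\prod_{i=1}^4E(X_i,Y_i)^{1/4}\ll B^{1+\eps}\prod_{i=1}^4(Y_i^{-1/8}+B^{-1/372})\ll B^{1+\eps}(D^{-1/8}+B^{-1/372}).
\]
This gives Proposition \ref{tail}. We now prove \eqref{first} and \eqref{second} in turn.

\subsection{Passing to a congruence}

\begin{proof}[Proof of \eqref{first}]
In \eqref{energy}, the variable $x_4$ is determined by the other seven, and $y_4^3$ divides $x_1^2y_1^3+x_2^2y_2^3-x_3^2y_3^3$. Hence
\begin{equation}\label{third}
E(X,Y)\leq\sum_{y\in\mathcal{Y}}\frac1{y^3}\sum_{b\bmod y^3}|S(b/y^3)|^3 .
\end{equation}
Fix $y$, and sort the terms $x^2y'^3$ of $S$ by the value of $d=\gcd(y,y')$. Writing $y=dr$ and $y'=du$, we get
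\[
S(b/y^3)=\sum_{r\mid y}T_r(b),\qquad T_r(b)=\sum_{1\leq x\leq X}\sum_{u\in\mathcal{U}_r}e(bx^2u^3/r^3),
\]
where $\mathcal{U}_r$ is a set of integers in $[1,2r]$, all coprime to $r$. Let $m_k$ be the mean of $|T_r(b)|^k$ over $b\bmod r^3$. We claim that
\begin{equation}\label{means}
m_8\ll X^8r^{5+\eps},\qquad m_2\ll (Xr)^\eps(Xr+X^2/r).
\end{equation}
Granting this, H\"older's inequality gives
\[
m_3\leq m_2^{5/6}m_8^{1/6}\ll (Xr)^\eps(X^{13/6}r^{5/3}+X^3).
\]
Since $|S(b/y^3)|^3\leq\tau(y)^2\sum_{r\mid y}|T_r(b)|^3$, the bound \eqref{first} then follows from \eqref{third}.

To estimate $m_8$, fix $x$. The mean of $|\sum_{u\in\mathcal{U}_r}e(bx^2u^3/r^3)|^8$ is the number of $\mathbf{u}\in\mathcal{U}_r^8$ for which
\[
u_1^3+\dots+u_4^3-u_5^3-\dots-u_8^3
\]
is a multiple of $r^3/\gcd(r^3,x^2)$. The expression is $O(r^3)$, so there are $O(\gcd(r^3,x^2))$ multiples to consider. By (H), each is attained $O(r^{5+\eps})$ times. Minkowski's inequality now gives
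\[
m_8^{1/8}\ll r^{5/8+\eps}\sum_{1\leq x\leq X}\gcd(r^3,x^2)^{1/8}\ll Xr^{5/8+\eps}.
\]

Next, $m_2$ counts the solutions of $x_1^2u_1^3\equiv x_2^2u_2^3\bmod r^3$. As in \cite{BVV}, we compare the bounds obtained by fixing either pair of variables. Fix $k=\gcd(x_1,x_2)$ and $l=\gcd(u_1,u_2)$, and divide these factors out. We are left with coprime pairs $x_1,x_2\leq V=X/k$ and $u_1,u_2\leq U=2r/l$, which satisfy the same congruence modulo $q=r^3/\gcd(r^3,k^2)$. Here $u_1,u_2$ are units modulo $q$. So are $x_1,x_2$, because a prime factor of $q$ dividing one would divide both. Hence either of the ratios $x_1/x_2$ and $u_1/u_2$ modulo $q$ determines the other up to $O(q^\eps)$ possibilities.

The number of coprime pairs in $[1,V]^2$ with a given ratio modulo $q$ is $O(1+V^2/q)$. Indeed, the determinant of two such pairs is a nonzero multiple of $q$, so the fractions $x_1/(x_1+x_2)\in(0,1)$ are at least $q/(4V^2)$ apart. The same holds with $U$ in place of $V$. The number of solutions with given $k,l$ is therefore
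\[
\ll q^\eps\Big(\min(U^2,V^2)+\frac{U^2V^2}{q}\Big)\ll r^\eps\Big(\frac{Xr}{kl}+\frac{X^2\gcd(r^3,k)^2}{rk^2l^2}\Big).
\]
We sum over $k\leq X$ and $l\leq 2r$, using $\sum_k\gcd(r^3,k)^2/k^2\ll\tau(r^3)$. This completes the proof of \eqref{means}.
\end{proof}

\subsection{Cutting into conics}

Fix $\by\in\mathcal{Y}^4$, and put $\ba=(y_1^3,y_2^3,-y_3^3,-y_4^3)$ and $F=F_\ba$. Then \eqref{energy} reads $F(\bx)=0$. We shall count zeros of $F$ on planes. The idea of covering the points of a conic by a few lattices is taken from \cite{HB97} and \cite{BHB}, and we use it in the following form.

\begin{lemma}\label{subgroups}
Let $f$ be an integral binary quadratic form and let $m\in\N$. The set of $(u,v)\in\Z^2$ with $m\mid f(u,v)$ is a union of at most $\tau(m)$ subgroups.
\end{lemma}

\begin{proof}
By taking intersections we may assume that $m=p^\nu$. If $f$ factors over $\Q_p$, then $f=L_1L_2$ with linear forms over $\Z_p$, and the set is the union of the subgroups $\{p^j\mid L_1,\ p^{\nu-j}\mid L_2\}$ for $0\leq j\leq\nu$. Otherwise $|f(u,v)|_p$ is a constant times $|u-\omega v|_p^2$, with $\omega$ quadratic over $\Q_p$. The set is then itself a subgroup, by the ultrametric inequality.
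\end{proof}

\begin{lemma}\label{conic}
Suppose that $A\neq\square$. Let $\bc\in\Z^4$ be primitive with $|\bc|\ll X$, and let $l$ be an index such that $c_i\neq0$ for all $i\neq l$. Put $g_l=\gcd(y_i:i\neq l)$ and
\[
K=\frac{Xg_l^{3/2}}{|\bc|Y^{3/2}}\prod_{i\neq l}\gcd(c_i,A).
\]
Then there are $O((XY)^\eps(1+K))$ primitive $\bx\in[1,X]^4$ with $F(\bx)=\bc\cdot\bx=0$.
\end{lemma}

\begin{proof}
Let $\Lambda=\{\bx\in\Z^4:\bc\cdot\bx=0\}$, and put
\[
R=a_2c_1^2+a_1c_2^2>0,\qquad R'=a_4c_3^2+a_3c_4^2<0,
\]
\[
\Delta=a_3a_4R+a_1a_2R'=A\sum_{i=1}^4c_i^2/a_i.
\]
A vector $\bx\in\Lambda$ is determined by the three linear forms
\[
t=c_1x_1+c_2x_2=-c_3x_3-c_4x_4,\quad v=a_1c_2x_1-a_2c_1x_2,\quad v'=a_3c_4x_3-a_4c_3x_4 .
\]
We have $R(a_1x_1^2+a_2x_2^2)=a_1a_2t^2+v^2$ and $R'(a_3x_3^2+a_4x_4^2)=a_3a_4t^2+v'^2$. So on $\Lambda$,
\begin{equation}\label{diagonal}
RR'F=\Delta t^2-\xi\xi',\qquad\text{where }\xi,\xi'=|R'|^{1/2}v\pm R^{1/2}v'.
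\end{equation}
If $\Delta=0$, then $-RR'=A(R/a_1a_2)^2$ is not a square. Every zero then has $v=v'=0$, so there is at most one point to count. Assume from now on that $\Delta\neq0$.

We first place the zeros in a few subgroups on which $F$ has a large divisor. Let $G$ be the Gram matrix of $F$ in a basis of $\Lambda$, and let $\Delta_0$ be the greatest common divisor of its $2\times2$ minors. Extend this basis to one of $\Z^4$ by a vector $\mathbf{b}$ with $\bc\cdot\mathbf{b}=1$. The enlarged Gram matrix has determinant $A$, and the last diagonal entry of its inverse is $\sum_ic_i^2/a_i$. Hence $\det G=\Delta$. Expanding along the last row and column also shows that $\Delta_0\mid A$.

Let $\be_{ij}=c_j\be_i-c_i\be_j\in\Lambda$, where the $\be_i$ are the unit vectors. If $\{i,j,k,l\}=\{1,2,3,4\}$, then pairing $\be_{ij},\be_{lj}$ with $\be_{ik},\be_{lk}$ under the bilinear form of $F$ gives a diagonal matrix of determinant $a_ia_l(c_jc_k)^2$. By the Cauchy--Binet formula this is a multiple of $\Delta_0$. Letting $i$ vary, we find that $\Delta_0$ divides $g_l^3a_l\prod_{i\neq l}c_i^2$. Since it also divides $A$,
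\begin{equation}\label{minors}
\Delta_0^{1/2}\ll (g_lY)^{3/2}\prod_{i\neq l}\gcd(c_i,A)=\frac{K|\bc|Y^3}{X}.
\end{equation}

The last invariant factor of $G$ is $m=|\Delta|/\Delta_0$. By the Smith normal form, $\Lambda$ has a basis in which the third column of the Gram matrix, and hence the third row, is divisible by $m$. In this basis $F$ is congruent to a binary form modulo $m$. By Lemma \ref{subgroups}, the zeros of $F$ in $\Lambda$ therefore lie in at most $\tau(m)\ll(XY)^\eps$ subgroups, on each of which $F$ is divisible by $m$.

It remains to count the points in one subgroup. At most two have $t=0$. Each of the others is determined by $s=\xi/t$, since $\xi'/t=\Delta/s$. As $t$ and $\Delta$ are nonzero integers, we have $|s|\leq|\xi|$ and $|s|^{-1}\leq|\xi'|$, so that $\log|s|\ll\log(2XY)$. For two distinct points $\bx_1,\bx_2$, with corresponding values $t_1,s_1$ and $t_2,s_2$, identity \eqref{diagonal} gives
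\[
RR'F(\bx_1+\bx_2)=-\Delta t_1t_2\frac{(s_1-s_2)^2}{s_1s_2}\neq0 .
\]
Thus $|F(\bx_1+\bx_2)|\geq m$. Put $C=\max(|c_1|,|c_2|)$ and $C'=\max(|c_3|,|c_4|)$. Then $|RR'|\geq (CC')^2Y^6$ and $|t_1|,|t_2|\leq2X\min(C,C')$, so \eqref{minors} gives
\[
\frac{(s_1-s_2)^2}{|s_1s_2|}\geq\frac{|RR'|}{\Delta_0|t_1t_2|}\gg\frac{|\bc|^2Y^6}{\Delta_0X^2}\gg\frac1{K^2}.
\]
For each sign of $s$, the numbers $\log|s|$ are therefore $\gg\min(1,1/K)$ apart. The subgroup contains $O((1+K)\log(2XY))$ of our points, and the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{second}]
There are $O(Y^{2+\eps})$ vectors $\by\in\mathcal{Y}^4$ with square product. Fixing $x_1,x_2$ and applying (D), we see that they contribute $O((XY)^{2+\eps})$. Now let $A\neq\square$. It suffices to count primitive $\bx$, since we may then replace $X$ by $X/k$ and sum over $k\leq X$.

By the pigeonhole principle, each $\bx$ satisfies $\bc\cdot\bx=0$ for some primitive $\bc$ with $|\bc|\ll X^{1/3}$. At least two coordinates of $\bc$ are nonzero. If there are exactly two, say $c_i$ and $c_j$, then $(x_i,x_j)$ is a multiple of $(|c_j|,|c_i|)$. In total this leaves $\ll\sum_{c_i,c_j}X/|\bc|\ll X^{4/3}$ choices for $(x_i,x_j)$. We have $a_ix_i^2+a_jx_j^2\neq0$ at any solution, because $A\neq\square$, so (D) allows $O((XY)^\eps)$ choices for the other two variables.

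To all remaining $\bc$ we apply Lemma \ref{conic}. We use the factor $1/|\bc|$ to sum over $c_l$, while each of the other three coordinates contributes $O(X^{1/3}\tau(A))$. The number of primitive solutions for a given $\by$ is thus
\[
\ll (XY)^\eps\Big(X^{4/3}+X^2Y^{-3/2}\sum_{l=1}^4g_l^{3/2}\Big).
\]
Finally, $\sum_{\by}g_l^{3/2}\ll Y\sum_{g\geq1}g^{3/2}(Y/g)^3\ll Y^4$, and \eqref{second} follows.
\end{proof}

\section{The circle method}\label{circle}

We turn to Theorem \ref{quadric}. Fix $\ba$ with $A\neq\square$, and write $F=F_\ba$ and $\delta_i=\sgn a_i$. For $\bc\in\Z^4$, define
\begin{equation}\label{series}
S_q(\bc)=\sum_{\substack{b\bmod q\\ \gcd(b,q)=1}}\ \sum_{\bmm\bmod q}e_q(bF(\bmm)+\bc\cdot\bmm),\qquad
\mathfrak{S}_\ba=\sum_{q=1}^\infty q^{-4}S_q(\0).
\end{equation}
We need two lemmas. The first is a smooth substitute for the Farey dissection, and the second gives cancellation in the sum over $q$.

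\begin{lemma}\label{partition}
There is a continuously differentiable function $\gamma$ on $[0,\infty)$, with $\gamma(0)=1$ and $\gamma(\rho),\gamma'(\rho)\ll_j(1+\rho)^{-j}$ for all $j$, such that
\[
\gamma(Q)+\sum_{q=1}^\infty\sum_{\substack{b\in\Z\\ \gcd(b,q)=1}}\gamma\Big(\frac qQ\big\langle Q^2(\alpha-b/q)\big\rangle\Big)=1
\]
for all $\alpha\in\R$ and $Q>0$.
\end{lemma}

\begin{proof}
Let $g(\rho)=(2\pi\rho^2-1)e^{-\pi\rho^2}$, and for $\rho>0$ put
\[
\gamma(\rho)=\sum_{k\neq0}g(k\rho)=1-2\pi\rho^{-3}\sum_{k\in\Z}k^2e^{-\pi k^2/\rho^2}.
\]
The two expressions agree by Poisson summation. The first gives the stated behaviour at infinity, and the second that at $0$.

Viewed as a radial function on $\R^2$, the function $g$ has Fourier transform $-g$. The dual of a planar lattice of covolume $1$ is its rotation through a right angle. By Poisson summation, the sum of $g$ over such a lattice is therefore zero. As $g(0)=-1$, the nonzero vectors contribute $1$. Apply this to the lattice of vectors $(q/Q,\,Q(q\alpha-b))$ with $q,b\in\Z$, and collect the multiples of each primitive vector.
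\end{proof}

\begin{lemma}\label{sums}
For $\bc\in\Z^4$ and $T\geq1$ we have $S_q(\bc)\ll|A|^{1/2}q^3$ and
\[
\sum_{q\leq T}q^{-3}S_q(\bc)\ll|A|^{3/2+\eps}\,T^\eps(1+|\bc|)^\eps .
\]
Moreover, the series $\mathfrak{S}_\ba$ converges and is $O(|A|^{1/2+\eps})$.
\end{lemma}

\begin{proof}
The sum over $\bmm$ is a product of four Gauss sums, the $i$th of modulus at most $(q\gcd(q,2a_i))^{1/2}$. This gives the first bound.

Let $\chi(q)$ be the Jacobi symbol $(\frac Aq)$ if $\gcd(q,2A)=1$, and $0$ otherwise. Since $A\neq\square$, this is a non-principal character modulo $4|A|$. Put $\Delta=A\sum_ic_i^2/a_i$. For $\gcd(q,2A)=1$, the product of the four Gauss sums equals $q^2\chi(q)e_q(-\overline{4bA}\,\Delta)$, where the bar denotes the inverse modulo $q$. The sum over $b$ is then a Ramanujan sum, so
\begin{equation}\label{ramanujan}
S_q(\bc)=q^2\chi(q)\sum_{d\mid\gcd(q,\Delta)}d\,\mu(q/d).
\end{equation}
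Consequently
\[
\sum_{\substack{q\leq T\\ \gcd(q,2A)=1}}q^{-3}S_q(\bc)=\sum_{k\leq T}\frac{\mu(k)\chi(k)}{k}\sum_{\substack{d\leq T/k\\ d\mid\Delta}}\chi(d).
\]
The inner sum is $O(|A|)$ if $\Delta=0$, and $O(|\Delta|^\eps)$ otherwise.

The sum $S_q(\bc)$ is unchanged when $\bc$ is multiplied by a unit modulo $q$. By the Chinese remainder theorem it is therefore multiplicative in $q$. The part of $q\leq T$ composed of primes dividing $2A$ takes at most $T^\eps\prod_{p\mid2A}(1-p^{-\eps})^{-1}\ll|AT|^\eps$ values. Applying the first bound to this part gives the second bound. For $\mathfrak{S}_\ba$, use the first bound when $q\leq A^2$, and the second with partial summation when $q>A^2$.
\end{proof}

We now begin the proof of Theorem \ref{quadric}. Lemma \ref{sums} gives $\kappa(\ba)\ll|A|^\eps$. Also $N_\ba(B)\ll B^{1+\eps}$: two of the coefficients have the same sign, so we may fix the other two variables and apply (D). These bounds prove the theorem for $B\leq A^6$. Assume then that $B>A^6$, and put
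\[
Q=B^{1/2},\qquad P_i=(B/|a_i|)^{1/2},\qquad \eta=|A|^{1/4}B^{-1/24}<1 .
\]
Choose smooth functions $w_\pm:\R\to[0,1]$ with $w_-\leq 1_{(0,1]}\leq w_+$ and $w_\pm^{(j)}\ll_j\eta^{-j}$, which agree with $1_{(0,1]}$ except within distance $\eta$ of $0$ and $1$. Let
\[
f(\alpha)=\sum_{\bx\in\Z^4}e(\alpha F(\bx))\prod_{i=1}^4w(x_i/P_i),\qquad N_w=\int_0^1f(\alpha)\,\mathrm{d}\alpha .
\]
Since $N_{w_-}\leq N_\ba(B)\leq N_{w_+}$, it suffices to show for $w=w_\pm$ that
\begin{equation}\label{goal}
N_w=\kappa(\ba)B+O(\eta B^{1+\eps}).
\end{equation}

Insert Lemma \ref{partition} into the integral and substitute $\alpha=b/q+\theta/B$. By periodicity, we may let $b$ run modulo $q$ and $\theta$ over $\R$. The term $\gamma(Q)$ contributes $O(1)$. Poisson summation in $\bx$, in each residue class modulo $q$, gives
\begin{equation}\label{expansion}
N_w=\frac{B}{|A|^{1/2}}\sum_{\bc\in\Z^4}\int_\R\sum_{q=1}^\infty q^{-4}S_q(\bc)\Phi_{\theta,\bc}(q)\,\mathrm{d}\theta+O(1),
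\end{equation}
where
\[
\Phi_{\theta,\bc}(q)=\gamma\Big(\frac{q\Th}{Q}\Big)\prod_{i=1}^4I\Big(\delta_i\theta,\frac{c_iP_i}{q}\Big),\qquad
I(\theta,v)=\int_\R w(u)e(\theta u^2-vu)\,\mathrm{d}u .
\]
We have
\begin{equation}\label{integrals}
|I(\theta,v)|+\Big|\frac{\partial I}{\partial v}(\theta,v)\Big|\ll\Th^{-1/2},\qquad
I(\theta,v)\ll_j\Big(1+\frac{\eta|v|}{\Th}\Big)^{-j}.
\end{equation}
The first estimate is the second derivative test, as $w(u)$ and $uw(u)$ have total variation $O(1)$. The second follows on integrating by parts, as the $j$th derivative of $w(u)e(\theta u^2)$ is $O_j((\Th/\eta)^j)$. Together with the decay of $\gamma$, these estimates show that \eqref{expansion} converges absolutely.

\subsection{The main term}

Take $\bc=\0$. We have $|\gamma(\rho)-1|+|\rho\gamma'(\rho)|\ll\rho^{1/2}$, so Lemma \ref{sums} and partial summation give
\[
\sum_{q=1}^\infty q^{-4}S_q(\0)\,\gamma\Big(\frac{q\Th}{Q}\Big)=\mathfrak{S}_\ba+O\big(|A|^{3/2+\eps}\Th^{1/2}Q^{-1/2}\big).
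\]
The integrals $I(\theta,0)$ and $\int_0^1e(\theta u^2)\,\mathrm{d}u$ are both $O(\Th^{-1/2})$, and they differ by $O(\eta)$. Replacing one factor at a time, we get
\[
\int_\R\prod_{i=1}^4I(\delta_i\theta,0)\,\mathrm{d}\theta=\frac{\sigma_\infty(\bdelta)}{16}+O(\eta).
\]
The contribution of $\bc=\0$ to \eqref{expansion} is therefore
\[
\kappa(\ba)B+O(\eta B^{1+\eps}+|A|B^{3/4+\eps})=\kappa(\ba)B+O(\eta B^{1+\eps}).
\]

\subsection{The error term}

Now take $\bc\neq\0$, and let $L=B^\eps$. By the rapid decay in Lemma \ref{partition} and \eqref{integrals}, we make an error $O(1)$ in keeping only the terms with
\begin{equation}\label{range}
q\Th\leq LQ,\qquad \frac{|c_i|P_i}{q}\leq\frac{L\Th}{\eta}\quad(1\leq i\leq4).
\end{equation}
These conditions force $|c_i|\leq L^2|a_i|^{1/2}/\eta$, so only $O(B^\eps|A|^{1/2}\eta^{-4})$ vectors $\bc$ remain. For fixed $\bc\neq\0$ and $\theta$, the real numbers $q$ satisfying \eqref{range} form an interval. On it,
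\[
q\geq\frac{\eta Q}{L|A|^{1/2}\Th},\qquad \Phi_{\theta,\bc}(q)\ll\frac1{\Th^{2}},\qquad q\,\Phi_{\theta,\bc}'(q)\ll\frac{L}{\eta\Th},
\]
the last two bounds coming from \eqref{integrals}. We estimate the sum over this interval in two ways. Partial summation with the second bound of Lemma \ref{sums}, and direct use of the first, give
\[
\sum_q q^{-4}S_q(\bc)\Phi_{\theta,\bc}(q)\ll B^\eps\min\Big(\frac{A^2}{\eta^2Q},\ \frac{|A|^{1/2}}{\Th^2}\Big).
\]
The integral of the right side over $\theta$ is $O(B^\eps|A|^{5/4}\eta^{-1}Q^{-1/2})$. Hence the terms with $\bc\neq\0$ contribute
\[
\ll |A|^{5/4}\eta^{-5}B^{3/4+\eps}=B^{23/24+\eps}\leq\eta B^{1+\eps}
\]
to \eqref{expansion}. This proves \eqref{goal}, and with it Theorem \ref{quadric}. \qed

\section{Proof of Theorem \ref{main}}\label{conclusion}

The vectors counted by $N(B)$ have $z_i=x_i^2y_i^3$ with $\by$ admissible. Let $N^*_\by(B)$ be the contribution of a given $\by$. Primitivity means that $\gcd(x_1y_1,\dots,x_4y_4)=1$, and we detect this with the M\"obius function, much as is done for three summands in \cite{BVV} and \cite{BD}. The condition $d\mid x_iy_i$ says that $x_i=du_i/\gcd(d,y_i)$ with $u_i\in\N$. Hence
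\[
N^*_\by(B)=\sum_{d=1}^\infty\mu(d)N_{\ba(d)}(B/d^2),\qquad\text{where } a_i(d)=\frac{y_i^3}{\gcd(d,y_i)^2}.
\]
The product of the $a_i(d)$ is not a square, and has modulus at most $|y_1\cdots y_4|^3$. Theorem \ref{quadric} applies to every $d$, and its error terms are summable. Thus
\begin{equation}\label{fibre}
N^*_\by(B)=c_\by B+O(|y_1\cdots y_4|^{3/4+\eps}B^{23/24+\eps}),\qquad c_\by=\sum_{d=1}^\infty\frac{\mu(d)\kappa(\ba(d))}{d^2}.
\end{equation}
In particular $c_\by\geq0$.

Let $c(D)$ be the sum of $c_\by$ over the admissible $\by$ with $|y_1\cdots y_4|\leq D$. There are $O(D^{1+\eps})$ such vectors. For $1\leq D\leq 2B$, Proposition \ref{tail} and \eqref{fibre} give
\[
N(B)/B=c(D)+O\big(B^\eps(D^{7/4}B^{-1/24}+D^{-1/8}+B^{-1/372})\big).
\]
When $B=D^{93/2}$ the error is $O(B^{-1/372+\eps})=O(D^{-1/8+\eps})$, and this remains true if we replace $D$ by $2D$ and keep $B$ fixed. Subtracting the two formulae shows that $c(2D)-c(D)\ll D^{-1/8+\eps}$ for all $D\geq1$. Hence the series $c=\sum_\by c_\by$ converges, with $c-c(D)\ll D^{-1/8+\eps}$. Taking $D=B^{2/93}$, we conclude that
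\[
N(B)=cB+O(B^{371/372+\eps}).
\]

\subsection{The leading constant}

We still have to show that $c$ is given by \eqref{constant} and is positive. By orthogonality, the local factor of $\mathfrak{S}_\ba$ is
\[
\lambda_p(\ba)=\sum_{k=0}^\infty p^{-4k}S_{p^k}(\0)=\lim_{n\to\infty}p^n\operatorname{meas}\{\bx\in\Z_p^4:p^n\mid F_\ba(\bx)\},
\]
and this series converges absolutely by Lemma \ref{sums}. By \eqref{ramanujan}, the terms of $\mathfrak{S}_\ba$ with $\gcd(q,2A)=1$ add up to $L(1,\chi)/L(2,\chi)$. For non-principal $\chi$, the Euler product at $1$, taken over increasing $p$, converges to $L(1,\chi)$ \cite[Theorem 4.11]{MV}. Multiplicativity therefore gives $\mathfrak{S}_\ba=\prod_p\lambda_p(\ba)$.

Multiplying the coefficients by squares of $p$-adic units does not change $\lambda_p$. So $\lambda_p(\ba(d))$ equals $\lambda_p(\ba(p))$ if $p\mid d$, and $\lambda_p(\ba(1))$ otherwise. The sum defining $c_\by$ thus factors as
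\[
c_\by=\frac{\sigma_\infty(\sgn\by)}{16|y_1\cdots y_4|^{3/2}}\prod_p\Big(\lambda_p(\ba(1))-\frac{\lambda_p(\ba(p))}{p^2}\prod_{i=1}^4\gcd(p,y_i)\Big).
\]
The substitution $x_i=pu_i/\gcd(p,y_i)$ scales measure by $p^{-4}\prod_i\gcd(p,y_i)$ and turns $F_{\ba(1)}$ into $p^2F_{\ba(p)}$. The subtracted term is therefore the density of zeros of $F_{\ba(1)}$ with $p\mid x_iy_i$ for all $i$. So the factor at $p$ is $\sigma_p(\by)$, as \eqref{constant} requires.

For positivity, it is enough to find one $\by$ with $c_\by>0$. Take $\by=(1,1,1,-1)$, so that $\ba(d)=\by$ for all $d$ and $c_\by=\kappa(\by)/\zeta(2)$. Consider the identity
\[
(k^2+l^2-m^2-n^2)^2+(2km+2ln)^2+(2kn-2lm)^2=(k^2+l^2+m^2+n^2)^2
\]
with $1\leq k,l,m,n\leq\frac12B^{1/4}$. For large $B$, there are $\gg B$ quadruples for which none of the four squares vanishes. The squares determine $k^2+l^2$ and $m^2+n^2$ up to order, so by (D) each solution arises $O(B^\eps)$ times. Thus $N_{(1,1,1,-1)}(B)\gg B^{1-\eps}$, and Theorem \ref{quadric} forces $\kappa(\by)>0$. The proof of Theorem \ref{main} is complete. \qed

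\begin{thebibliography}{99}

\bibitem{BD} C. Bernert and Y. Diao, \emph{Sums of three and four squarefull numbers}, arXiv:2612.27163 (2026).

\bibitem{BHB} T. D. Browning and D. R. Heath-Brown, \emph{Counting rational points on quadric surfaces}, Discrete Anal. (2018), Paper No. 15.

\bibitem{BVV} T. D. Browning and K. Van Valckenborgh, \emph{Sums of three squareful numbers}, Exp. Math. \textbf{21} (2012), 204--211.

\bibitem{DFI} W. Duke, J. Friedlander and H. Iwaniec, \emph{Bounds for automorphic $L$-functions}, Invent. Math. \textbf{112} (1993), 1--8.

\bibitem{HB96} D. R. Heath-Brown, \emph{A new form of the circle method, and its application to quadratic forms}, J. Reine Angew. Math. \textbf{481} (1996), 149--206.

\bibitem{HB97} D. R. Heath-Brown, \emph{The density of rational points on cubic surfaces}, Acta Arith. \textbf{79} (1997), 17--30.

\bibitem{HB26} D. R. Heath-Brown, \emph{Counting square-full solutions to $x+y=z$}, arXiv:2601.07817 (2026).

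\bibitem{Jus} JustARandomGuy, \emph{Sums of two powerful numbers and canonical heights of rational maps}, hexagon:2612.01710v1 (2026); as cited in \cite{BD}.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I: Classical theory}, Cambridge University Press, 2007.

\bibitem{OpenAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026; as cited in \cite{BD}.

\bibitem{PSTV} M. Pieropan, A. Smeets, S. Tanimoto and A. V\'arilly-Alvarado, \emph{Campana points of bounded height on vector group compactifications}, Proc. Lond. Math. Soc. \textbf{123} (2021), 57--101.

\bibitem{Poonen} B. Poonen, \emph{The projective line minus three fractional points}, lecture slides, 2006.

\bibitem{Shute} A. Shute, \emph{Sums of four squareful numbers}, arXiv:2104.06966 (2021).

\bibitem{VV} K. Van Valckenborgh, \emph{Squareful numbers in hyperplanes}, Algebra Number Theory \textbf{6} (2012), 1019--1041.

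\bibitem{Vaughan} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge University Press, 1997.

\bibitem{VW} R. C. Vaughan and T. D. Wooley, \emph{Further improvements in Waring's problem}, Acta Math. \textbf{174} (1995), 147--240.

\end{thebibliography}

\end{document}
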